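\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}{\operatorname{Sect}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\curv}{\operatorname{Curv}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pM}{\partial M}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Riemannian extension problem with curvature constraints}
\author{Claude}
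\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pigola and Veronelli, a complete Riemannian manifold with boundary is a domain in a complete manifold without boundary. We determine which one-sided bounds on the sectional, Ricci or scalar curvature can always be preserved by such an extension. We prove: (1) a necessary and sufficient condition for preserving a weak upper bound on the Ricci or scalar curvature, with arbitrary topology of the added piece; (2) the existence of balls of any constant curvature whose complete extensions all violate a given lower scalar curvature bound and, in dimension at least three, a given upper sectional curvature bound; (3) an extension theorem under upper sectional curvature bounds for non-convex boundaries, which answers a question of Alexander, Berg and Bishop in dimension at most four.
\end{abstract}

\maketitle
\tableofcontents

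\section*{Introduction}

Let $(M,g)$ be a connected, metrically complete, $m$-dimensional Riemannian manifold with smooth, possibly non-compact, boundary $\pM\neq\emptyset$. Glue to $M$ any manifold $Q$ along a diffeomorphism $\pM\to\partial Q$. S.~Pigola and G.~Veronelli proved in \cite[Part 1]{PV} that $g$ extends to a smooth complete metric on $N=M\cup Q$. Their theorem says nothing about the curvature of the added piece. Our aim is to find out how much curvature control can be added to it.

\begin{definition}
A complete extension of $(M,g)$ is a geodesically complete $m$-dimensional Riemannian manifold without boundary in which $(M,g)$ embeds isometrically. Metrics are smooth unless otherwise stated.
\end{definition}

The following is Problem 2 of \cite{PV}, for complete $M$.

\begin{problem}[curvature constraints]\label{pb1}
Fix $m\ge2$, $C\in\R$ and one of the twelve constraints $\curv<C$, $\curv\le C$, $\curv>C$, $\curv\ge C$, where $\curv$ is $\sect$, $\ric$ or $\scal$. Does every $(M,g)$ satisfying the constraint have a complete extension satisfying it?
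\end{problem}

Building on work of J.~Lohkamp \cite{Lo1}, Pigola and Veronelli gave a positive answer for $\ric<C$ and $\scal<C$. They found counterexamples for lower Ricci and sectional bounds and for $\sect\le0$, all coming from the topology of $M$ or of a quotient of $M$. They also remarked that weak inequalities are not preserved in general. Lower scalar curvature bounds and positive upper sectional bounds were treated only under convexity assumptions on $\pM$. Such assumptions also underlie the gluing theorems of M.~Gromov and H.~B.~Lawson \cite{GL} and G.~Perelman \cite{Pe}, and their recent generalizations \cite{BH,Fr}. The literature on fill-ins \cite{SWW,Mi,LLU2,WZ} concerns the related problem in which only boundary data are prescribed.

For upper sectional bounds there is a natural substitute for convexity. S.~Alexander, I.~D.~Berg and R.~Bishop \cite{ABB} showed that $M$ has curvature $\le K$ in the sense of Alexandrov if and only if $\sect_g\le K$ and $\sect_{\pM}\le K$ on the planes along which $\pM$ is strictly concave. The next question goes back to \cite[p.~705]{ABB} and is recalled, for simply connected $M$ and $K<0$, in the introduction of \cite{PV}.

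\begin{problem}[Alexandrov bounds]\label{pb2}
If $M$ has curvature $\le K$ in the sense of Alexandrov and $\e>0$, does $M$ have a complete extension with $\sect<K+\e$?
\end{problem}

We solve Problem \ref{pb1} in all cases.

\begin{theoremA}\label{thA}
The answer to Problem \ref{pb1} is positive for $\ric<C$, for $\scal<C$ and, when $m=2$, for $\sect<C$. In every other case it is negative, and there is a counterexample diffeomorphic to the closed $m$-ball.
\end{theoremA}

This follows from three sharper results.\smallskip

\noindent - In Part 1 we strengthen the extension theorem of \cite{PV}. For $m\ge3$, a weak and possibly non-constant upper bound on $\ric$ or $\scal$ can be preserved, for any $Q$, exactly when a necessary condition on Taylor series along $\pM$ holds. In the class $C^{2,1}$ it can always be preserved.\smallskip

\noindent - In Part 2 we show that lower bounds, and upper sectional bounds when $m\ge3$, fail on balls of constant curvature, and then on every compact manifold with boundary. So no assumption on the topology of $M$ can restore them. For lower \emph{scalar} curvature bounds we use the positive energy theorem, which for $m\ge8$ we take from the preprints \cite{BW,Ts}. Nothing else depends on these preprints.\smallskip

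\noindent - In Part 3 we preserve $\sect<K$ without assuming that $\pM$ is convex or compact, and with arbitrary $Q$ when $K>0$. This solves Problem \ref{pb2} for $m\le4$, and in all dimensions when $g$ has constant curvature. We do not solve it for general metrics when $m\ge5$.

\part{Existence of complete extensions with $\ric\le F$ or $\scal\le F$}

Let $N=M\cup Q$ be as above and let $F\in C^\infty(N)$. For a metric $g$ on a domain of $N$, we let $E(g)$ denote one of the two tensors
\[
Fg-\ric_g\qquad\text{or}\qquad \tfrac1m(F-\scal_g)\,g .
\]
The choice is fixed throughout this part. Thus $E(g)\ge0$ means $\ric_g\le F$, respectively $\scal_g\le F$.

\begin{theoremA}\label{thB}
Let $m\ge3$ and assume that $E(g)\ge0$ on $M$. Then $g$ extends to a complete metric on $N$, locally of class $C^{2,1}$ and smooth off $\pM$, with $E>0$ on $N\setminus M$. Moreover, the following are equivalent.
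\begin{itemize}
\item[(i)] $E(g)$ is the restriction of a smooth nonnegative symmetric tensor on $N$.
\item[(ii)] $g$ extends smoothly to a neighborhood of $M$, with $E\ge0$.
\item[(iii)] $g$ extends to a smooth complete metric on $N$ with $E>0$ on $N\setminus M$.
\end{itemize}
\end{theoremA}

Condition (i) holds if $E(g)>0$ along $\pM$, and also if $E(g)=0$ near $\pM$. For instance, a Ricci-flat $M$ has a complete extension with $\ric<0$ outside $M$, for any $Q$. Example \ref{exC3} shows that $C^{2,1}$ cannot be replaced by $C^3$.

\section{The conformal construction}

\subsection{Preliminaries on conformal changes}
Set $L_gu=(m-2)\Hess u+(\Delta u)g$. This tensor does not change if $g$ is multiplied by a constant. We have
\begin{equation}\label{ric}
\ric_{e^{2u}g}=\ric_g-L_gu-(m-2)\big(|du|^2g-du\otimes du\big)\le\ric_g-L_gu .
\end{equation}
Hence, for both choices of $E$, at a point where $u\ge0$ and $L_gu\ge\lambda g$,
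\begin{equation}\label{E}
E(e^{2u}g)\ge E(g)+\big(\lambda-|F|(e^{2u}-1)\big)g .
\end{equation}
Finally, if $\varphi''\ge0$, then
\begin{equation}\label{chain}
L_g(\varphi(f))\ge\varphi''(f)|df|^2g+\varphi'(f)L_gf .
\end{equation}

\subsection{The proof of Theorem \ref{thB}}
Let $g_0$ be a smooth complete extension of $g$ to $N$, as given by \cite{PV}. We need two lemmas. The first one crosses the boundary.

\begin{lemma}\label{cross}
There is a function $u\ge0$, vanishing on $M$, locally $C^{2,1}$ and smooth off $\pM$, such that $E(e^{2u}g_0)>0$ on $V\setminus M$ for some neighborhood $V$ of $M$. If (i) holds, $u$ can be taken smooth.
\end{lemma}

The second lemma is essentially due to Lohkamp \cite{Lo1,Lo2}. We include a proof, following his method, because we need a variable $F$ and a uniform lower bound on the new metric.

\begin{lemma}\label{lower}
There is $c_m>0$ with the following property. Let $g$ be a smooth metric on an open set $U\subset N$ and let $Z\subset U$ be compact. Then there is a smooth metric $g'\ge c_mg$, equal to $g$ outside a compact subset of $U$, such that $E(g')>0$ on $Z$ and at every point where $E(g)>0$.
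\end{lemma}

\begin{proof}[Proof of Theorem \ref{thB}]
Clearly (iii) implies (ii), and (ii) implies (i) by using a cut-off function. For the other assertions, start from the metric $e^{2u}g_0\ge g_0$ of Lemma \ref{cross}, with $V$ open. Let $\rho:N\to[0,\infty)$ be continuous and proper. Apply Lemma \ref{lower} successively, for $j=1,2,\dots$, with
\[
Z_j=\{j-1\le\rho\le j\}\setminus V,\qquad U_j=\{j-2<\rho<j+1\}\setminus M .
\]
The modifications are locally finite, and each point is affected at most three times. The limit metric has $E>0$ on $N\setminus M$ and has the same regularity as $u$. It is at least $\min\{1,c_m\}^3g_0$, hence complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
Let $t\in C^\infty(N)$ satisfy $M=\{t\le0\}$ and $dt\ne0$ on $\pM$. Cover $\pM$ by the interiors of a locally finite family of compact coordinate boxes $W_j$ in which $t$ is a coordinate.

Since $E(g_0)\ge0$ on $M$, we have $E(g_0)\ge-C_jt\,g_0$ on $W_j\cap\{t\ge0\}$. Take $u=a\max\{t,0\}^3$, where $a>0$ is smooth and $6a|dt|^2>C_j$ on each $W_j$. For $t>0$ we have $L_{g_0}u\ge(6a|dt|^2t-O(t^2))g_0$, and the first assertion follows from \eqref{E}.

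Now let $\tilde E\ge0$ be a smooth extension of $E(g)$. The tensor $E(g_0)-\tilde E$ vanishes on $M$. Therefore $E(g_0)\ge-e_j(t)g_0$ on $W_j\cap\{t\ge0\}$, where $e_j$ is nondecreasing and $e_j(t)=O(t^l)$ for every $l$. By a diagonal argument, there are numbers $a_k>0$ such that, as $k\to\infty$,
\[
a_k=O(2^{-kl})\ \text{ for every }l,\qquad e_j(2^{1-k})=o(a_k)\ \text{ for every }j .
\]
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. Define a smooth function $\varphi$, vanishing for $t\le0$, by
\[
\varphi''(t)=\sum_{k\ge1}a_k\theta(2^kt).
\]
Then $\varphi''$ is positive and nondecreasing for $t>0$, so $\varphi'\le t\varphi''$ and $\varphi\le t^2\varphi''$. Also $\varphi''\ge a_k$ on $[2^{-k},2^{1-k}]$, so $e_j=o(\varphi'')$ as $t\to0^+$. For $u=\varphi(t)$, \eqref{E} and \eqref{chain} give
\[
E(e^{2u}g_0)\ge\varphi''(t)\big(|dt|^2-o(1)\big)g_0\qquad\text{on }W_j,\text{ as }t\to0^+ . \qedhere
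\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
By \cite{Lo1}, for $m\ge3$ there is a metric $g_*$ on $\R^m$ which has $\ric<0$ on the open unit ball and equals the Euclidean metric $g_E$ outside it. Constants below depend only on $m$ and $g_*$, while $r>0$ is small depending on all the data.\smallskip

\noindent\textit{Step 1.} Let $g_r=r^{-2}g$, and let $\{p_i\}$ be a maximal subset of $Z$ with mutual $g_r$-distances at least $3$. Let $x_i$ be normal coordinates of $g_r$ at $p_i$, and set $B_i(\varrho)=\{|x_i|\le\varrho\}$. The balls $B_i(1)$ are disjoint and the balls $B_i(3)$ cover $Z$. The balls $B_i(6)$ lie in $U$ and have bounded overlap. In each of these charts $g_r\to g_E$ in $C^2$, uniformly as $r\to0$. Define
\[
\hat g=g_r+\sum_ix_i^*(g_*-g_E).
\]
Then $\hat g$ is a metric, uniformly equivalent to $g_r$. On the balls $B_i(6)$ it is uniformly $C^1$-bounded and satisfies $\ric_{\hat g}\le o(1)\hat g$. On the balls $B_i(1/2)$ it satisfies $\ric_{\hat g}\le-a\hat g$, for a constant $a>0$.\smallskip

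\noindent\textit{Step 2.} Let $\psi(f)=e^{-d/f}$. On $(0,5]$ the ratios $\psi''/\psi'$ and $\psi'/\psi$ tend uniformly to $+\infty$ as $d\to\infty$. Let $u_i\ge0$ be a fixed smooth function of $x_i$ which equals $\psi(5-|x_i|)$ for $1/2\le|x_i|<5$ and vanishes outside $B_i(5)$. By \eqref{chain} we can fix $d$ so that
\[
L_{\hat g}u_i\ge u_i\hat g\ \text{ outside }B_i(1/2),\qquad L_{\hat g}u_i\ge-b\hat g\ \text{ on }B_i(1/2),
\]
for a constant $b>0$. Set $s=a/(2b)$, $u=s\sum_iu_i$ and $g'=r^2e^{2u}\hat g$. The function $u$ is bounded by a constant, and $g'\ge c_mg$.\smallskip

\noindent\textit{Step 3.} By \eqref{ric}, $\ric_{g'}\le-\frac a2\hat g$ on the balls $B_i(1/2)$, and $\ric_{g'}\le(o(1)-s\psi(2))\hat g$ on the rest of $\bigcup_iB_i(3)$. So $\ric_{g'}\le-cr^{-2}g'$ on $\bigcup_iB_i(3)$, with $c>0$, and $E(g')>0$ there when $r$ is small. Elsewhere $g'=e^{2u}g$ and $L_gu\ge r^{-2}u\,g$. Hence $E(g')\ge E(g)$ there, by \eqref{E}, when $r$ is small.
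\end{proof}

\subsection{Optimality of the regularity}

\begin{example}\label{exC3}
Let $m\ge2$ and $F\equiv C$. Choose $\kappa$ so that $g_\kappa=(1+\kappa|x|^2/4)^{-2}g_E$ has $E(g_\kappa)=0$. Let $g=e^{2u}g_\kappa$ with $u=-x_1^3$. By the identity in \eqref{ric},
\[
E(g)=-x_1T+O(|x|^2)
\]
for a constant positive definite form $T$. Therefore $E(g)\ge0$ on the ball $M=\{|x|^2\le-\varrho x_1\}$, if $\varrho>0$ is small. At $0\in\pM$, the function $E(g)(\partial_1,\partial_1)$ vanishes and has negative outward derivative. So no $C^3$ extension of $g$, not even a local one, has $E\ge0$.
\end{example}

\part{Nonexistence of complete extensions of balls}

\begin{theoremA}\label{thC}
Let $m\ge2$, $\kappa\in\R$ and $\Lambda>0$. The closed $m$-ball carries a metric of constant sectional curvature $\kappa$ all of whose complete extensions satisfy
\[
\inf\scal<-\Lambda\qquad\text{and, if }m\ge3,\qquad\sup\sect>\Lambda .
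\]
\end{theoremA}

\begin{corollaryA}\label{corD}
Let $M$ be any compact connected manifold of dimension $m\ge2$ with nonempty boundary, and let $C\in\R$, $\Lambda>0$. Then $M$ has a metric with $\sect>C$ and no complete extension with $\scal\ge-\Lambda$. If $m\ge3$, it also has a metric with $\sect<C$ and no complete extension with $\sect\le\Lambda$.
\end{corollaryA}

By a \emph{flat ball} we mean a closed $m$-ball $D$ with an immersion $\iota:D\to\R^m$ and the metric $\iota^*g_E$. We say that it \emph{forbids} a curvature inequality if no metric in some $C^2$-neighborhood of $\iota^*g_E$ has a complete extension satisfying that inequality. We construct three flat balls. Two of them lie in the flat manifold
\[
S=\{(t,y,z)\in(-1,\infty)\times\R\times\R^{m-2}\},\qquad g_S=dt^2+(1+t)^2dy^2+|dz|^2,
\]
which is the universal covering of $(\R^2\setminus\{0\})\times\R^{m-2}$. Every compact subset of $S$ lies in the interior of a flat ball $D\subset S$.

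\section{Nonexistence of complete extensions with $\ric\ge-1$}

The use of volume comparison on coverings is taken from \cite[Part 2]{PV}.

\begin{proposition}\label{pRic}
For $m\ge2$, some flat ball forbids $\ric\ge-1$.
\end{proposition}

\begin{proof}
For $k\ge2$, the box $[-1+1/k,0]\times[0,2\pi k]\times[0,1]^{m-2}\subset S$ has volume at least $k$. Its intrinsic diameter is at most $2+2\pi+\sqrt m$, as one sees by travelling along the face $t=-1+1/k$. For large $k$, the Bishop--Gromov inequality prevents this box, with any metric close to $g_S$, from being embedded in a complete manifold with $\ric\ge-1$. Take a flat ball containing it.
\end{proof}

\section{Nonexistence of complete extensions with $\sect\le\e$}

\begin{proposition}\label{pSect}
For $m\ge3$, some flat ball forbids $\sect\le\e$, for some $\e>0$.
\end{proposition}

\begin{proof}
Take a triangle in $\R^2\subset\R^m$ with vertices $0,a,b$, and let $q=(a+b)/2$. Let $\ell_1,\ell_2,\ell_3$ be affine functions defining its sides. The graph of $x_3=\ell_1\ell_2\ell_3$, over a large disc of $\R^2$, contains the three sides and misses $q/2$. Thicken it to a smooth closed ball $V\subset\R^m$ which contains the sides in its interior, misses $q/2$, and has boundary transverse to the segment $[0,q]$.

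At the first point where this segment leaves $V$, attach to $V$ an abstract thin tube which follows the segment to slightly beyond $q$. We obtain a flat ball $(D,\iota)$, with $\iota$ equal to the inclusion on $V$. In it, the straight line from $0$ with velocity $q$ stays in the interior, and reaches at time $1$ a point $q'\notin V$.

Suppose that metrics $g_k\to\iota^*g_E$ in $C^2$ have complete extensions $N_k$ with $\sect\le1/k$. Identify $T_0N_k$ with $\R^m$ by $d\iota$. Since $D$ is a ball, there is a smooth family of curves joining $0$ to the points of $D$, with lengths less than a fixed $L>|a|+|b|$. By Rauch's theorem, for large $k$ the map $\exp_0$ of $N_k$ is a local diffeomorphism on the ball of radius $2L$, and $|d\exp_0(\xi)|\ge(1-o(1))|\xi|$ there. Lifting the curves, we obtain smooth maps $j_k:D\to\R^m$ with
\[
j_k(0)=0,\qquad\exp_0\circ j_k=\mathrm{id}_D,\qquad|dj_k|\le1+o(1).
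\]
In particular, $j_k$ is injective.

By uniqueness of lifts, if a $g_k$-geodesic $\gamma:[0,1]\to\operatorname{int}D$ starts at $0$ with velocity $v$, $|v|<L$, then $j_k(\gamma(1))=v$. The geodesics of $g_k$ converge to straight lines. It follows that $j_k(a)\to a$ and $j_k(b)\to b$. It also follows that, for large $k$, the set $j_k(D\setminus V)$ contains a fixed neighborhood of $q\in\R^m$.

On the other hand, the side $[a,b]$ lies in $V$. So the point $q\in V$ satisfies
\[
|j_k(q)-a|\le\tfrac12|a-b|+o(1),\qquad|j_k(q)-b|\le\tfrac12|a-b|+o(1).
\]
This forces $j_k(q)\to q$. Hence $j_k(q)\in j_k(D\setminus V)$ for large $k$, which contradicts injectivity.
\end{proof}

\section{Nonexistence of complete extensions with $\scal\ge-\e$}

\begin{proposition}\label{pScal}
For $m\ge3$, some flat ball forbids $\scal\ge-\e$, for some $\e>0$.
\end{proposition}

It is known that large mean curvature obstructs fill-ins with a lower scalar curvature bound \cite{SWW,Mi,LLU2}. The boundary of a flat ball is never everywhere mean concave, so we need a local version of this phenomenon. We shall insert an end of negative mass into $S$ by a compactly supported change of metric, creating arbitrarily little negative scalar curvature.

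Recall the positive energy theorem with boundary. Let $(X,g,k)$ be a complete asymptotically flat initial data set with one end and compact, possibly empty, boundary. Assume that
\[
\scal_g+(\tr k)^2-|k|^2\ge2\,|\operatorname{div}k-d\tr k|,
\]
and that $H+\tr_{\partial X}k\le0$ on $\partial X$, where $H$ is computed with the normal pointing into $X$. Then the ADM energy is nonnegative. This is due to D.~Lee, M.~Lesourd and R.~Unger \cite{LLU1} for $m\le7$. For all $m$ it is due to T.-Y.~Tsang \cite[Section 4]{Ts}, who relies on S.~Brendle and Y.~Wang \cite{BW}. We only need the case $k=-\frac{h}{m-1}g$, which gives the following.

\begin{theorem}\label{PET}
Let $(X,g)$ be complete, with one end, which is asymptotically flat, and with compact boundary. Let $h$ be a smooth compactly supported function with
\[
\scal_g+h^2-2|dh|\ge0\ \text{ on }X,\qquad H\le h\ \text{ on }\partial X .
\]
Then the mass of $g$ is nonnegative.
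\end{theorem}

Orientability plays no role here. If necessary, pass to the orientation covering and cut off the second end along a large coordinate sphere, where $H<0$.

\begin{proof}[Proof of Proposition \ref{pScal}]
We use that, for any positive function $f(t,y,z)$,
\begin{equation}\label{warp}
\scal\big(dt^2+f^2dy^2+|dz|^2\big)=-2(f_{tt}+\Delta_zf)/f .
\end{equation}

\noindent\textit{Step 1. A slab of positive curvature.} Let $f(t)$ be smooth and concave, equal to $1+t$ for $t\le0$ and constant for $t\ge1$. Require that $f''<0$ on $(0,1)$ and that $f'(t)=e^{-1/(1-t)}$ for $t<1$ close to $1$. Then $0\le f'\le C|f''|$ on $[1/2,1]$. The metric
\[
g_b=dt^2+f^2dy^2+|dz|^2
\]
has $\scal_{g_b}=2|f''|/f$. In the coordinates $x=(t,f(1)y,z)$, it is Euclidean for $t\ge1$.\smallskip

\noindent\textit{Step 2. An end of negative mass.} Let $d\ge2$, $p=(d,0,\dots,0)$ and $a=2(2d)^{m-2}$. Set
\[
w=a|x-p|^{2-m},\qquad w^*=a|x+p|^{2-m},\qquad G=w-w^* .
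\]
Then $w^*(p)=2$, $G\ge0$ for $t\ge0$, and $G=0$ for $t=0$. On the slab $0\le t\le1$, the first and second derivatives of $G$ are $O(1/d)$ uniformly, and hence so is $G$.

Let $\chi(t)\in[0,1]$ be smooth, with $\chi=0$ for $t\le1/4$ and $\chi=1$ for $t\ge1/2$. Set $U=1+\chi G\ge1$. The scalar curvature of $U^{4/(m-2)}g_b$ has the sign of
\[
-\tfrac{4(m-1)}{m-2}\Delta_{g_b}U+\scal_{g_b}U .
\]
We claim that this is nonnegative on $S\setminus\{p\}$ when $d$ is large. This is clear for $t\le1/4$ and for $t\ge1$. For $1/4\le t\le1/2$, we have $\Delta_{g_b}U=O(1/d)$ while $\scal_{g_b}$ has a positive lower bound. For $1/2\le t\le1$, use that $G$ is harmonic for the Euclidean metric and that $0\le f(1)-f(t)\le f'(t)$. This gives
\[
\Delta_{g_b}U=\frac{f'}{f}\,\partial_tG+\Big(\frac{f(1)^2}{f^2}-1\Big)\partial_{x_2}^2G=O(f'/d)=O(|f''|/d),
\]
and the claim follows. We fix such a $d$.

Near $p$, use the inverted coordinates $x'=a^{2/(m-2)}(x-p)/|x-p|^2$. In them the metric is $v^{4/(m-2)}|dx'|^2$, where $v=U/w$ is harmonic and
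\[
v=1+\frac{1-w^*}{w}=1-a|x'|^{2-m}+O(|x'|^{1-m}).
\]
So $p$ is an asymptotically flat end of negative mass.\smallskip

\noindent\textit{Step 3. A shell of positive curvature.} We use a device of Lohkamp \cite{Lo3}. Take a closed ball $B\subset\{t>1\}$ centered at $p$, so small that $v<1$ and $dv\neq0$ on $B\setminus\{p\}$. Take $\tau>0$ with $v<1-2\tau$ on $\partial B$. Inside $B$, replace $v$ by $\zeta(v)$. Here $\zeta$ is smooth, is the identity below $1-2\tau$, has $\zeta''<0$ on $(1-2\tau,1-\tau)$, and is affine with positive slope above $1-\tau$.

The mass is still negative and $\scal\ge0$ still holds. Moreover, $\scal>0$ on the shell $\{1-2\tau<v<1-\tau\}\cap B$, which separates $p$ from $\partial B$. Hence, for a small constant $h_1>0$, there is a smooth function $h$ on $B$ with
\[
h=0\ \text{ near }p,\qquad h=h_1\ \text{ near }\partial B,\qquad2|dh|\le\scal .
\]
We set $\e=h_1^2/2$.\smallskip

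\noindent\textit{Step 4. Back to $g_S$.} Let $R$ be large. First replace $U$, outside $B$, by $1+\theta(x/R)\chi G$, where $\theta=1$ for $|x|\le1$ and $\theta=0$ for $|x|\ge2$. Since $G$ and its derivatives tend to $0$ at infinity, the new metric has $\scal\ge-o(1)$ as $R\to\infty$. It equals $g_b$ for $|x|\ge2R$.

Next replace $f$ by
\[
\tilde f=f^{1-\xi}(1+t)^{\xi},
\]
where $\xi\in[0,1]$ is a fixed smooth function of $x/R$, equal to $0$ for $|x|\le2R$ and to $1$ for $|x|\ge3R$. This changes nothing for $t\le0$. If $\xi$ were constant, $\tilde f$ would be a geometric mean of concave functions of $t$, hence concave. So a negative contribution to \eqref{warp} can only come from terms containing a derivative of $\xi$. For $0\le t\le3R$, the functions $\log f$ and $\log(1+t)$ are $O(\log R)$ and have bounded derivatives. These terms are therefore $O(R^{-1}\log R)$.

For large $R$ we obtain a metric $\hat g$ on $S\setminus\{p\}$ with $\scal\ge-\e/2$. It equals $g_S$ outside the compact set $Z=\{t\ge0,\ |x|\le3R\}$. Let $D\subset S$ be a flat ball containing $Z$ in its interior.\smallskip

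\noindent\textit{Step 5. Conclusion.} Suppose that a metric $g$ on $D$, sufficiently $C^2$-close to $g_S$, has a complete extension $N$ with $\scal\ge-\e$. On $D\setminus\{p\}$, replace $g$ by $\hat g+\vartheta(g-g_S)$, where $\vartheta$ is a fixed cut-off function vanishing near $Z$ and equal to $1$ near $\partial D$. We get a complete metric on $N\setminus\{p\}$, with $\scal\ge-\e$, which agrees on $B$ with the metric of Step 3.

We cut off the other ends by the shielding argument of \cite{LUY}. Let $\rho:N\to[0,\infty)$ be smooth and proper, with $\rho=0$ on $D$ and $|d\rho|\le1$. Let $L\ge4/h_1$ be a regular value of $\rho$. Extend $h$ to $\{\rho<L\}$ by
\[
h=\frac{h_1L}{L-\rho}\qquad\text{outside }B .
\]
There $2|dh|\le h^2/2$ and $\scal\ge-h^2/2$. So $\scal+h^2-2|dh|\ge0$ on all of $\{\rho<L\}\setminus\{p\}$. As $L'\to L^-$, the level sets $\{\rho=L'\}$, if nonempty, have bounded mean curvature, while $h\to\infty$ on them. Thus Theorem \ref{PET} applies to the component of $\{\rho\le L'\}\setminus\{p\}$ containing the end. This contradicts the negativity of the mass.
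\end{proof}

\section{The proofs of Theorem \ref{thC} and Corollary \ref{corD}}

\begin{proof}[Proof of Theorem \ref{thC}]
Join by thin immersed tubes the flat balls of Propositions \ref{pRic}, \ref{pSect} and \ref{pScal}, using only the first one if $m=2$. The result is a flat ball $(D,\iota)$. An extension of $D$ extends each of its pieces. So, for some $\e>0$, $D$ forbids $\scal\ge-\e$ and, if $m\ge3$, it forbids $\sect\le\e$.

The metrics $g_r=\iota^*\big((1+\kappa r^2|x|^2/4)^{-2}g_E\big)$ have constant curvature $\kappa r^2$ and converge smoothly to $\iota^*g_E$ as $r\to0$. For small $r$ we have $\Lambda r^2<\e$, and the metric $r^2g_r$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Add an open collar to $M$, obtaining an open manifold $M'$. Embed in the interior of $M$ the ball $D$ of Theorem \ref{thC}, with $\kappa=C+1$, and extend its metric to $M'$ in any way.

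The relation $\sect>C$ is open and invariant under diffeomorphisms. Over each $1$-jet of a metric, it defines a nonempty convex set of $2$-jets. By a partition of unity, it has a formal solution on $M'$ which is the $2$-jet of our metric near $D$. Now $M'\setminus D$ is connected and has non-compact closure. So the relative form of Gromov's $h$-principle for open invariant relations on open manifolds applies; see \cite[Section 7.2]{EM}. It gives a metric on $M'$ with $\sect>C$ which is unchanged on $D$, and we restrict it to $M$. The case $\sect<C$ is the same, with $\kappa=C-1$.
\end{proof}

\begin{remark}
Let $m\ge3$. Attach the balls of Theorem \ref{thC}, with $\kappa=0$ and $\Lambda=1,2,\dots$, by thin tubes to far apart boundary points of a Euclidean half-space. We obtain a complete flat metric on the half-space all of whose complete extensions have $\inf\scal=-\infty$ and $\sup\sect=+\infty$.
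\end{remark}

\part{Existence of complete extensions with $\sect<K$}

Let $\gamma$ be the induced metric on $\Sigma=\pM$ and let $\nu$ be the outward unit normal. Set $A(X,Y)=g(\nabla_X\nu,Y)$. Thus $\Sigma$ is convex where $A\ge0$; this sign is opposite to that of \cite{PV}. Write $A=A^+-A^-$, with $A^\pm\ge0$, for the spectral decomposition with respect to $\gamma$.

\begin{theoremA}\label{thE}
Let $m\ge2$, $K\in\R$ and $\sect_g<K$. Assume one of the following conditions on the $2$-planes $\sigma$ tangent to $\pM$.
\begin{itemize}
\item[(a)] $m\le4$, and $\sect_{\pM}(\sigma)<K$ whenever $A|_\sigma$ is negative definite.
\item[(b)] $\sect_g(\sigma)+\det(A^-|_\sigma)<K$ for every $\sigma$.
\end{itemize}
Then $g$ extends to a complete metric with $\sect<K$ on $M\cup(\pM\times[0,\infty))$. If $K>0$, the same holds on $M\cup Q$, for every $Q$ and every gluing diffeomorphism.
\end{theoremA}

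Both conditions are empty for $m=2$. The corresponding result in \cite[Part 3]{PV} requires $\pM$ to be compact and strictly convex, and adds a cylinder. It is asked there whether, for $K>0$, convexity and the restriction on the added piece are needed. By Theorem \ref{thE} neither is needed, but by Theorem \ref{thC} some condition on $\pM$ must remain when $m\ge3$.

\begin{corollaryA}\label{corF}
Problem \ref{pb2} has a positive answer if $m\le4$. It has a positive answer in every dimension if $g$ has constant curvature, if $A\le0$, or if $A$ has at most one negative eigenvalue at each point. In all these cases, a simply connected $M$ with $K<0$ is a closed domain in a Cartan--Hadamard manifold with $\sect<K+\e$.
\end{corollaryA}

\begin{proof}
By the theorem of \cite{ABB} recalled in the Introduction, (a) holds with $K+\e$ when $m\le4$. In the other cases we check (b), with $K+\e$, using the Gauss equation $\sect_\Sigma(\sigma)=\sect_g(\sigma)+\det(A|_\sigma)$.

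If $A$ has at most one negative eigenvalue, then $\det(A^-|_\sigma)=0$. If $A\le0$, the left-hand side of (b) is $\sect_\Sigma(\sigma)$, and it equals $\sect_g(\sigma)$ unless $A|_\sigma$ is negative definite. If $g$ has constant curvature, then at a point with at least two negative eigenvalues the left-hand side is largest on the plane of the two lowest principal directions, where it equals $\sect_\Sigma(\sigma)\le K$. The last assertion holds because the extension retracts by deformation onto $M$.
\end{proof}

\section{Making the boundary convex}

We shall raise $A$ to a positive definite form within a very thin layer. Layers of this kind are familiar from gluing under lower curvature bounds \cite{Pe,BH,Fr}. Here the difficulty is that the Gauss equation must respect the upper bound at all intermediate stages.

\subsection{The path of second fundamental forms}

\begin{lemma}\label{alg}
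Under the assumptions of Theorem \ref{thE}, there is a smooth symmetric tensor $B>0$ on $\Sigma$ such that $A+B>0$ and
\begin{equation}\label{path}
\sect_\Sigma(\sigma)-\det\big((A+bB)|_\sigma\big)<K\qquad\text{for all }\sigma\text{ and all }b\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find a continuous $B_0\ge0$ with $A+B_0\ge0$ which satisfies \eqref{path} for $0\le b\le1$. Indeed, a smooth $B>B_0$ sufficiently close to $B_0$ at each point has the same properties and satisfies $A+B>0$. For $b\ge1$ the determinant is then increasing in $b$.

A symmetric form $T$ induces a quadratic form $\Lambda^2T$ on $\Lambda^2T\Sigma$, with
\[
\Lambda^2T(X\wedge Y)=T(X,X)T(Y,Y)-T(X,Y)^2 .
\]
Let $P$ be the quadratic form $K\Lambda^2\gamma$ minus the curvature operator of $\Sigma$. Then \eqref{path} says that $P+\Lambda^2(A+bB)$ is positive on nonzero decomposable bivectors. For $b=0$ this holds by the Gauss equation.

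In case (b), take $B_0=A^-$. In a basis of principal directions, the forms $\Lambda^2A$, $\Lambda^2A^-$ and $\Lambda^2(A+bA^-)$ are diagonal. Comparing their entries gives
\[
\Lambda^2(A+bA^-)\ge\Lambda^2A-\Lambda^2A^-\qquad(0\le b\le1),
\]
and we conclude by (b). For $m\le3$, condition (a) implies (b).

There remains case (a) with $m=4$. Now every bivector is decomposable, so $P+\Lambda^2A>0$. Let $Z\subset\Sigma$ be the closed set where $A$ has at most one positive eigenvalue. We claim that $P>0$ on $Z$. On a plane with $\det(A|_\sigma)\le0$, this follows from $P+\Lambda^2A>0$. On any other plane at a point of $Z$, the form $A$ is negative definite and (a) applies.

In dimension three, $G\mapsto\Lambda^2G$ is a homeomorphism between positive definite forms, being the adjugate map on matrices. So we can choose a continuous metric $G$ on $\Sigma$ with $\Lambda^2G=P$ at the points of $Z$. Let $B_0$ be the negative part of $A$ with respect to $G$. In a $G$-orthonormal eigenbasis, $A+bB_0$ has eigenvalues $\mu_i(b)$, equal to $\mu_i$ if $\mu_i\ge0$ and to $(1-b)\mu_i$ otherwise. The form $\Lambda^2(A+bB_0)$ is diagonal, with entries $\mu_i(b)\mu_j(b)$, $i<j$.

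Outside $Z$, at most one $\mu_i$ is negative. So these entries are nondecreasing in $b$, and $P+\Lambda^2(A+bB_0)\ge P+\Lambda^2A>0$. On $Z$, the form $P$ is the identity in this basis. So $\mu_i\mu_j>-1$, and
\[
\mu_i(b)\mu_j(b)\ge\min\{\mu_i\mu_j,0\}>-1 .\qedhere
\]
\end{proof}

\subsection{The layer}
Let $g_0$ be a complete extension of $g$ to $N=M\cup Q$, as given by \cite{PV}.

\begin{lemma}\label{layer}
There are a metric $g_1\ge g_0$ on $N$, equal to $g$ on $M$, and a closed outer collar $\mathcal C\cong\Sigma\times[0,2]$ of $\Sigma$, with coordinate $s\in[0,2]$, such that $\sect_{g_1}<K$ on $M\cup\mathcal C$. Moreover, on $\{1\le s\le2\}$ the function $v=(e^s-e)/(e^2-e)$ satisfies
\[
\Hess v\ge|K|\,g_1,\qquad|dv|^2\ge|K| .
\]
\end{lemma}

\begin{proof}
\textit{Step 1. The metric.} In Fermi coordinates near $\Sigma$, write $g_0=dt^2+\gamma_t$, where $t>0$ outside $M$. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,0]$, $\beta''>0$ on $(0,\infty)$ and $\beta'(1)=1$. Let $\eta>0$ be a smooth function on $\Sigma$, and set
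\[
\delta=\eta^2,\qquad s=t/\delta,\qquad\omega=\eta+|d\eta|+|\Hess\eta| .
\]
By a partition of unity, $\eta$ can be chosen with $\omega$ below any given positive continuous function. So it is enough to prove the estimates over each compact subset of $\Sigma$, for $\omega$ small there. The constants below are uniform on such subsets and do not depend on $\eta$. Note that $\delta$, $|d\delta|$, $|\Hess\delta|$ and $|d\delta|^2/\delta$ are $O(\omega^2)$.

With $B$ as in Lemma \ref{alg}, define on $\mathcal C=\{0\le s\le2\}$
\[
g_1=dt^2+k_t,\qquad k_t=\gamma_t+2\delta\beta(t/\delta)B .
\]
We extend $g_1$ to $N$ by cutting off the nonnegative added term in $\{2<s<3\}$.\smallskip

\noindent\textit{Step 2. The curvature.} Set $\mathcal A=\frac12\partial_tk_t$. Every $2$-plane $\sigma$ is spanned by $X$ and $\cos\theta\,Y+\sin\theta\,\partial_t$, with $X,Y$ orthonormal and tangent to the slice. (If $m=2$, take $\theta=\pi/2$.) By the Gauss, Codazzi and Riccati equations,
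\begin{align*}
\sect_{g_1}(\sigma)={}&\cos^2\theta\,\big(\sect_{k_t}(X\wedge Y)-\Lambda^2\mathcal A(X\wedge Y)\big)\\
&+2\sin\theta\cos\theta\,\big(\nabla_X\mathcal A(Y,X)-\nabla_Y\mathcal A(X,X)\big)\\
&+\sin^2\theta\,\big(\mathcal A^2(X,X)-\partial_t\mathcal A(X,X)\big).
\end{align*}
At fixed $t$, we have $d(\delta\beta(t/\delta))=(\beta-s\beta')d\delta$ and
\[
\Hess(\delta\beta(t/\delta))=(\beta-s\beta')\Hess\delta+s^2\beta''\,d\delta\otimes d\delta/\delta .
\]
So $k_t=\gamma+O(\omega^2)$, together with two tangential derivatives. Writing $b=\beta'(s)$, we also have
\begin{align*}
\mathcal A&=A+bB+O(\omega^2),\\
\nabla\mathcal A&=\nabla A+b\nabla B+O(\beta''\omega/\eta)+O(\omega^2),\\
\partial_t\mathcal A&=\tfrac12\partial_t^2\gamma_t|_{t=0}+\beta''B/\eta^2+O(\omega^2).
\end{align*}
Therefore
\[
\sect_{g_1}(\sigma)\le\Psi-2c\,\frac{\beta''\sin^2\theta}{\eta^2}+O\Big(\frac{\beta''\omega|\sin\theta|}{\eta}\Big)+O(\omega^2)
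\le\Psi-c\,\frac{\beta''\sin^2\theta}{\eta^2}+O(\omega^2),
\]
with $c>0$, by Young's inequality. Here $\Psi$ is a continuous function of the point of $\Sigma$, of a $\gamma$-orthonormal pair $X,Y$, of $\theta$ and of $s\in[0,2]$. It does not depend on $\eta$.

For $s=0$, $\Psi$ is a sectional curvature of $g$. For $\sin\theta=0$, it is the left-hand side of \eqref{path}. So $\Psi<K$ wherever $\beta''(s)\sin^2\theta=0$. By compactness, there is $c'>0$ such that, at each value of the parameters, either $\Psi\le K-c'$ or $\beta''\sin^2\theta\ge c'$. In both cases $\sect_{g_1}(\sigma)<K$ when $\omega$ is small.\smallskip

\noindent\textit{Step 3. Convexity.} Let $1\le s\le2$. Then $b\ge1$, so $\Hess t=\mathcal A\ge c\,k_t$, with $c>0$. Differentiating $t=\delta s$ twice, we get
\[
\delta\Hess s=\mathcal A-d\delta\otimes ds-ds\otimes d\delta-s\Hess\delta\ge\mathcal A-\tfrac\delta2\,ds^2-O(\omega^2)g_1 .
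\]
Since $\delta\,ds=dt-s\,d\delta$, we also have $\frac\delta2ds^2\ge\frac1{4\delta}dt^2-O(\omega^2)g_1$. Hence, for small $\omega$,
\[
\delta\,(\Hess s+ds^2)\ge\mathcal A+\tfrac1{4\delta}dt^2-O(\omega^2)g_1\ge\tfrac c2\,g_1 .
\]
Thus $\Hess e^s\ge\frac{c}{2\delta}g_1$ and $|de^s|\ge1/\delta$. The estimates on $v$ follow for small $\omega$.
\end{proof}

\section{The proofs of Theorems \ref{thE} and \ref{thA}}

\begin{proof}[Proof of Theorem \ref{thE}]
As in \cite[Part 3]{PV}, we conclude by a conformal change. For $w>0$, the sectional curvature of $w^{-2}g_1$ on $\sigma$ is
\[
\Phi(w,\sigma)=w^2\sect_{g_1}(\sigma)+w\tr_\sigma\Hess w-|dw|^2 .
\]

\noindent\textit{The cylindrical end.} Let $W:(-\infty,1]\to[0,1]$ be smooth and concave, with $W=1$ on $(-\infty,0]$ and $W(1)=0$. By concavity, $-W'\ge1-W$. On
\[
N'=M\cup\{0\le s<2\}\cong M\cup(\Sigma\times[0,\infty)),
\]
set $w=W(v)$ on the collar and $w=1$ on $M$. Lemma \ref{layer} gives
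\[
\Phi(w,\sigma)<w^2K-2|K|w(1-w)-|K|(1-w)^2=w^2K-|K|(1-w^2)\le K .
\]
A divergent path in $N'$ of finite length for $w^{-2}g_1\ge g_0$ would converge in $N$ to a point of $\{v=1\}$. Near that point $w\le C(1-v)$, so $\log(1-v)$ has bounded gradient for $w^{-2}g_1$. This contradicts the finiteness of the length. Hence the metric is complete.\smallskip

\noindent\textit{Arbitrary $Q$, when $K>0$.} Let $W_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Require that $-\log W_0$ be finite and convex on $(-\infty,1)$. Define $w_0\in C^\infty(N)$ to be $1$ on $M$, $W_0(v)$ on $\mathcal C$, and $0$ elsewhere.

Where $w_0>0$, the function $\phi=-\log w_0$ is convex, and
\[
\Phi(w_0,\sigma)=w_0^2\Big(\sect_{g_1}(\sigma)-\tr_\sigma\Hess\phi+\big|d\phi|_\sigma\big|^2-|d\phi|^2\Big)\le w_0^2\sect_{g_1}(\sigma)<K .
\]
Where $w_0=0$, also $dw_0=0$, and $\Phi(w_0,\sigma)=0<K$. Now $\Phi<K$ is an open condition on the $2$-jet of $w$. Take locally finitely many bump functions $\chi_j\ge0$, compactly supported in $N\setminus M$, whose positivity sets cover $\{w_0=0\}$. For sufficiently small $\e_j>0$, the function $w=w_0+\sum_j\e_j\chi_j$ satisfies $0<w\le2$ and $\Phi(w,\cdot)<K$ on $N$. The metric $w^{-2}g_1\ge g_0/4$ is the required complete extension.
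\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For $m\ge3$, the constraints $\ric<C$ and $\scal<C$ are preserved by Theorem \ref{thB}, as was already found in \cite{PV}. For $m=2$, the three strict upper bounds are bounds on the Gauss curvature, and Theorem \ref{thE} applies.

Each of the six lower bounds implies $\scal\ge-\Lambda$ for some $\Lambda>0$, and is satisfied by metrics of large constant curvature $\kappa$. So it fails by Theorem \ref{thC}. For the lower bounds on $\sect$ and $\ric$, the scaling argument in the proof of that theorem needs only Proposition \ref{pRic}.

For $m\ge3$, the constraints $\sect<C$ and $\sect\le C$ fail by Theorem \ref{thC} with $\kappa=C-1$, and here only Proposition \ref{pSect} is needed. The remaining constraints are $\ric\le C$, $\scal\le C$ and, for $m=2$, $\sect\le C$. They fail by Example \ref{exC3}.
\end{proof}

\end{document}
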